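\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{Morita equivalence and similarity of CSL algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cl L_1,\cl L_2$ be commutative subspace lattices with algebras $A,B$. We show that $A$ and $B$ are weakly$-*$ Morita equivalent if and only if the lattices are isomorphic. This removes the assumption of total order from a theorem of Eleftherakis. On separable spaces we also classify the algebras up to strong Morita equivalence and up to similarity. They are strongly Morita equivalent if and only if some lattice isomorphism changes the multiplicities of the Boolean intervals by a bounded factor. A lattice isomorphism is implemented by an invertible operator, which can be taken arbitrarily close to a unitary, if and only if it preserves these multiplicities.
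\end{abstract}

\maketitle

\section{Introduction}

Morita theory entered operator algebras with the work of Rieffel \cite{rief}. Its version for norm closed non-selfadjoint algebras is the strong Morita equivalence of Blecher, Muhly and Paulsen \cite{bmp}. For dual operator algebras one has $\Delta$-equivalence \cite{ele1}, which amounts to stable isomorphism \cite{ep}, and the coarser weak$-*$ Morita equivalence of Blecher and Kashyap \cite{bk}.

Eleftherakis \cite{nest} showed that three conditions on a pair of nests are equivalent: the nests are isomorphic, the nest algebras are weakly$-*$ Morita equivalent, and their compact parts are strongly Morita equivalent. He later treated continuous homomorphisms of nests \cite{appl}. Less was known for commutative subspace lattices (CSLs). A lattice isomorphism always gives a spatial Morita equivalence \cite[Theorem 4.3]{tro}, but this relation involves no control of norms, and for general algebras it does not imply weak$-*$ Morita equivalence \cite[section 3]{nest}. A lattice isomorphism gives a stable isomorphism when it extends to the generated von Neumann algebras \cite[Theorem 3.3]{tro}, \cite{ep}, but it need not extend.

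In section 2 we prove that two CSL algebras, on arbitrary Hilbert spaces, are weakly$-*$ Morita equivalent exactly when their lattices are isomorphic (Theorem \ref{main}). The statement about compact parts holds whenever these are $w^*$-dense, so the main theorem of \cite{nest} is a special case. The proof in \cite{nest} factors finite rank operators, while a CSL algebra may have no nonzero compact operator. We instead approximate vector states uniformly on the lattice and transport one vector to the other.

In section 3 we show that every isomorphism of separably acting CSLs is implemented, after infinite ampliation, by almost unitary operators (Theorem \ref{stable}).

In section 4 we remove the ampliation. We determine which isomorphisms of separably acting CSLs are implemented by invertible operators (Theorem \ref{sim}), and when the CSL algebras themselves are strongly Morita equivalent (Theorem \ref{strong}). For nests the first result is contained in Davidson's Similarity Theorem \cite{davsim}. We know of no earlier version of the second, even for nests. Davidson's proof uses Andersen's theorem on approximate unitary equivalence \cite{and} and Arveson's distance formula. Approximate unitary equivalence has been studied for certain lattices by Arveson \cite{arvp}, and for completely distributive ones by Davidson and Pitts \cite{dp}, and Pitts \cite{pitts} obtained similarities between CSL algebras which are already close. General CSL algebras satisfy no distance estimate, and our proofs use none of these results.

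Section 5 contains examples. One of them shows that Davidson's further conclusion, that the similarity is a compact perturbation of a unitary, fails for CSLs.

\bigskip

We now fix terminology. Operator modules and the balanced Haagerup tensor products $\otimes^h$, $\otimes^{\sigma h}$ are as in \cite{bm}, \cite{bk}. Modules over unital algebras are unital. For a space $X$ of operators, $R^{fin}_\infty(X)$ and $C^{fin}_\infty(X)$ are the finite rows and columns over $X$, and $X_0$ is the set of compact operators in $X$. We write $\eta\otimes\xi^*$ for the operator $\zeta\mapsto\ip{\zeta,\xi}\eta$, and SOT for the strong operator topology.

A \textbf{Morita context} between $A$ and $B$ consists of a $B-A$ bimodule $U$, an $A-B$ bimodule $V$, and balanced bimodule pairings $(\cdot,\cdot):V\times U\to A$, $[\cdot,\cdot]:U\times V\to B$ with
$$(v,u)v'=v[u,v'],\qquad u'(v,u)=[u',v]u .$$
Unital rings are Morita equivalent if there is a context in which both identities are finite sums of values of the pairings.

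\begin{definition}\cite{bmp} Approximately unital operator algebras $A,B$ are \textbf{strongly Morita equivalent} if there is a context of operator bimodules whose pairings induce completely isometric isomorphisms $V\otimes^h_BU\cong A$ and $U\otimes^h_AV\cong B$.
\end{definition}

\begin{definition}\cite[Definition 3.1, Theorem 3.3]{bk} Unital dual operator algebras $A,B$ are \textbf{weakly$-*$ Morita equivalent} if there is a context of dual operator bimodules whose pairings induce $w^*$-continuous completely isometric isomorphisms $V\otimes^{\sigma h}_BU\cong A$ and $U\otimes^{\sigma h}_AV\cong B$.
\end{definition}

A \textbf{CSL} is a set $\cl L$ of commuting projections which contains $0,I$ and is closed under arbitrary suprema and infima. Its algebra is
$$\Alg(\cl L)=\{a:P^\bot aP=0\ \ \forall P\in\cl L\}.$$
Every CSL is reflexive: a projection invariant under $\Alg(\cl L)$ belongs to $\cl L$ \cite{arv}, \cite{dav2}. An \textbf{interval} of $\cl L$ is a projection $Q-P$ with $P\le Q$ in $\cl L$. A \textbf{lattice isomorphism} is a bijection which preserves order in both directions. An invertible operator $S$ \textbf{implements} a lattice isomorphism $\theta$ if it maps the range of each $P$ onto the range of $\theta(P)$.

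\section{Morita equivalence for CSL algebras}

Throughout, $\cl L_1,\cl L_2$ are CSLs on $H_1,H_2$, and $A=\Alg(\cl L_1)$, $B=\Alg(\cl L_2)$. The aim of this section is Theorem \ref{main}.

A \textbf{representation} of a CSL $\cl L$ is a map $\pi$ from $\cl L$ to commuting projections on a Hilbert space $H_\pi$ which preserves $0$, $I$ and arbitrary suprema and infima. Its image is a CSL. Direct sums of representations, and restrictions to reducing subspaces, are representations. We put
$$\Op(\sigma,\pi)=\{x\in B(H_\sigma,H_\pi):\pi(P)^\bot x\sigma(P)=0\ \ \forall P\in\cl L\}.$$
These spaces are $w^*$-closed and $\Op(\pi,\rho)\Op(\sigma,\pi)\subset\Op(\sigma,\rho)$. We write $\sigma\ll\pi$ if $\pi(P)\le\pi(Q)$ implies $\sigma(P)\le\sigma(Q)$. If $\pi$ is injective, then $\sigma\ll\pi$ for every $\sigma$.

For commuting projections $P_1,\dots,P_n$, the product $\prod_{i\in S}P_i\prod_{i\notin S}P_i^\bot$ vanishes exactly when $\wedge_{i\in S}P_i\le\vee_{i\notin S}P_i$. Hence a representation extends to a $*$-homomorphism on $\mathrm{span}(\cl L)$, which we denote by the same letter. For the same reason, if $\sigma\ll\pi$ then $\pi(P)\mapsto\sigma(P)$ extends to a unital $*$-homomorphism $C^*(\pi(\cl L))\to C^*(\sigma(\cl L))$; compare \cite[Lemma 5.2]{tro}.

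The finite sublattices $\cl F$ of $\cl L$, always taken to contain $0$ and $I$, form a directed set with union $\cl L$. Let $\Omega_{\cl F}$ be the set of minimal projections of $\mathrm{span}(\cl F)$. We order it by declaring $e\preceq f$ if every $P\in\cl F$ with $f\le P$ satisfies $e\le P$. The members of $\cl F$ are exactly the sums over the down-sets of $\Omega_{\cl F}$.

Let $K(\cl L)$ be the $w^*$-closed convex hull of $\cl L$. The first lemma goes back to Arveson \cite{arv}.

\begin{lemma}\label{hull} If $h\in K(\cl L)$ and $t\in\mathbb R$, then $\chi_{(t,\infty)}(h)\in\cl L$. Consequently $K(\cl L)\subset C^*(\cl L)$.
\end{lemma}
\textbf{Proof} Choose convex combinations $h_\alpha$ of members of $\cl L$ with $h_\alpha\to h$ in SOT. Fix $t<s<r$. If $h_\alpha=\sum c_iP_i$, then $Q_\alpha=\chi_{(s,\infty)}(h_\alpha)$ is the supremum of the projections $\wedge_{i\in S}P_i$ with $\sum_{i\in S}c_i>s$. So $Q_\alpha\in\cl L$.

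Put $p=\chi_{(r,\infty)}(h)$ and $q=\chi_{(-\infty,t]}(h)$. Take continuous functions $0\le f\le\chi_{(s,\infty)}\le g\le1$ with $f=1$ on $[r,\infty)$ and $g=0$ on $(-\infty,t]$. Since $f(h_\alpha)\to f(h)$ and $g(h_\alpha)\to g(h)$, we have $Q_\alpha^\bot p\to0$ and $Q_\alpha q\to0$ in SOT. For $a\in\Alg(\cl L)$ this gives
$$\ip{ap\xi,q\eta}=\lim_\alpha\ip{aQ_\alpha p\xi,Q_\alpha^\bot q\eta}=0 .$$
Letting $r\downarrow t$ we see that $q^\bot$ is invariant under $\Alg(\cl L)$, so $q^\bot\in\cl L$. The last assertion follows from the spectral theorem. $\qquad\Box$

\begin{lemma}\label{state} Let $\sigma\ll\pi$, let $\xi\in H_\sigma$ be a unit vector and let $\epsilon>0$. There is a unit vector $\eta\in H_\pi$ such that
\begin{equation}\label{close}
\big|\,\|\pi(P)\eta\|^2-\|\sigma(P)\xi\|^2\big|<\epsilon\qquad\forall P\in\cl L .
\end{equation}
\end{lemma}
\textbf{Proof} Let $\tau:C^*(\pi(\cl L))\to C^*(\sigma(\cl L))$ be the homomorphism above and let $K=K((\pi\oplus\sigma)(\cl L))$. By Lemma \ref{hull}, each element of the real span of $K$ has the form $a\oplus\tau(a)$ with $a=a^*$. On the $w^*$-compact convex set $K$ consider the continuous real functions
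$$\Phi(a\oplus b)=\ip{b\xi,\xi},\qquad \Phi_\eta(a\oplus b)=\ip{a\eta,\eta}\quad(\|\eta\|=1).$$
The $\Phi_\eta$ form a convex set, because every normal state of an abelian von Neumann algebra is a vector state. It suffices to show that $\Phi$ lies in its uniform closure.

If not, the Hahn--Banach theorem gives a real Radon measure $\nu$ on $K$ with $\int\Phi\,d\nu>\sup_\eta\int\Phi_\eta\,d\nu$. Taking barycentres of the positive and negative parts of $\nu$, we obtain $a\oplus\tau(a)$ in the real span of $K$ with
$$\ip{\tau(a)\xi,\xi}>\sup_\eta\ip{a\eta,\eta}=\max\mathrm{sp}(a).$$
This is impossible, since $\tau$ is unital and positive. $\qquad\Box$

\bigskip

The next lemma is an approximate relative of Hopenwasser's theorem on the equation $Tx=y$ \cite{hop}. Its proof uses the finite form of Strassen's coupling theorem \cite{str} and of Arveson's pseudo-integral operators \cite{arv}.

\begin{lemma}\label{transport} If $\sigma\ll\pi$ and $\xi\in H_\sigma$, there are contractions $x_n\in\Op(\sigma,\pi)$, $y_n\in\Op(\pi,\sigma)$ with $\|y_nx_n\xi-\xi\|\to0$.
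\end{lemma}
\textbf{Proof} Assume $\|\xi\|=1$, fix $\epsilon>0$ and take $\eta$ from Lemma \ref{state}. For a finite sublattice $\cl F$ and $e\in\Omega_{\cl F}$ put
$$\xi_e=\sigma(e)\xi,\quad \eta_e=\pi(e)\eta,\quad a_e=\|\xi_e\|^2,\quad b_e=\|\eta_e\|^2 .$$
Form a network from two copies of $\Omega_{\cl F}$. Join a source to each $f$ of the first copy with capacity $a_f$, join $f$ to each $e\preceq f$ of the second copy with infinite capacity, and join $e$ to a sink with capacity $b_e$. Suppose that a cut of finite capacity leaves the subset $J$ of the first copy on the side of the source. Then the down-set $D$ generated by $J$ in the second copy is on that side too. By (\ref{close}) the capacity of the cut is at least
$$1-\sum_{f\in D}a_f+\sum_{e\in D}b_e\ge1-\epsilon .$$
The max-flow min-cut theorem gives numbers $m_{ef}\ge0$, vanishing unless $e\preceq f$, with
$$\sum_em_{ef}\le a_f,\qquad\sum_fm_{ef}\le b_e,\qquad\sum_{e,f}m_{ef}\ge1-\epsilon .$$
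Define
$$x_{\cl F}=\sum_{m_{ef}>0}\frac{m_{ef}}{b_ea_f}\,\eta_e\otimes\xi_f^* .$$
By the Cauchy--Schwarz and Bessel inequalities,
$$|\ip{x_{\cl F}\zeta,\omega}|^2\le\sum_{a_f>0}\frac{|\ip{\zeta,\xi_f}|^2}{a_f}\sum_{b_e>0}\frac{|\ip{\eta_e,\omega}|^2}{b_e}\le\|\zeta\|^2\|\omega\|^2 .$$
Also $\ip{x_{\cl F}\xi,\eta}\ge1-\epsilon$, and $\pi(P)^\bot x_{\cl F}\sigma(P)=0$ for $P\in\cl F$. So a $w^*$-cluster point $x$ of the net $(x_{\cl F})$ is a contraction in $\Op(\sigma,\pi)$ with $\|x\xi-\eta\|^2\le2\epsilon$.

Condition (\ref{close}) is symmetric, so there is also a contraction $y\in\Op(\pi,\sigma)$ with $\|y\eta-\xi\|^2\le2\epsilon$. Then $\|yx\xi-\xi\|\le2\sqrt{2\epsilon}$. $\qquad\Box$

\begin{theorem}\label{density} If $\sigma\ll\pi$, there are nets of contractions
$$y_\lambda\in R^{fin}_\infty(\Op(\pi,\sigma)),\qquad x_\lambda\in C^{fin}_\infty(\Op(\sigma,\pi))$$
such that $y_\lambda x_\lambda\to I$ in SOT.
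\end{theorem}
\textbf{Proof} Choose vectors $\xi_k$ such that the projections $q_k\in\sigma(\cl L)'$ onto $\overline{\sigma(\cl L)''\xi_k}$ are pairwise orthogonal with sum $I$. Let $x_n^k,y_n^k$ be given by Lemma \ref{transport} for $\xi_k$, and put $a_n^k=y_n^kx_n^k$. If $p=\sigma(P)^\bot$, then $pa_n^kp=pa_n^k$, so
$$\ip{a_n^kp\xi_k,p\xi_k}=\ip{a_n^k\xi_k,p\xi_k}\to\|p\xi_k\|^2 .$$
As $a_n^k$ is a contraction, $a_n^kp\xi_k\to p\xi_k$. The vectors $p\xi_k$ span a dense subspace of $q_kH_\sigma$, so $a_n^kq_k\to q_k$ in SOT.

For a finite set $J$ of indices, the row $(q_ky_n^k)_{k\in J}$ and the column $(x_n^kq_k)_{k\in J}^T$ are contractions, because the $q_k$ are orthogonal. Their product tends to $\sum_{k\in J}q_k$. Hence $I$ is in the SOT closure of the set of such products. $\qquad\Box$

\bigskip

The next two lemmas adapt arguments of \cite[section 2]{nest}.

\begin{lemma}\label{crit} Let $C\subset B(H_1)$, $D\subset B(H_2)$ be approximately unital operator algebras. Let $U\subset B(H_1,H_2)$ be a closed $D-C$ bimodule and $V\subset B(H_2,H_1)$ a closed $C-D$ bimodule, with $VU\subset C$ and $UV\subset D$. Suppose that $v_\lambda\in R^{fin}_\infty(V)$ and $u_\lambda\in C^{fin}_\infty(U)$ satisfy $\limsup\|v_\lambda\|\|u_\lambda\|\le1$ and $\|zv_\lambda u_\lambda-z\|\to0$ for all $z\in U\cup C$. Then multiplication is a completely isometric isomorphism of $V\otimes^h_DU$ onto $C$.
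\end{lemma}
\textbf{Proof} The multiplication map $M$ is completely contractive. The tensor $t_\lambda=\sum_iv_{\lambda,i}\otimes_Du_{\lambda,i}$ has norm at most $\|v_\lambda\|\|u_\lambda\|$. Since $UV\subset D$, we have $(v\otimes_Du)v_\lambda u_\lambda=(vu)t_\lambda$. So, for a matrix $(z_{ij})$ of finite sums of elementary tensors,
$$\|(z_{ij})\|=\lim_\lambda\|(z_{ij}v_\lambda u_\lambda)\|=\lim_\lambda\|(M(z_{ij})t_\lambda)\|\le\|(M(z_{ij}))\| .$$
Thus $M$ is completely isometric. Its range contains $cv_\lambda u_\lambda$ for each $c\in C$, so it is onto. $\qquad\Box$

\begin{lemma}\label{context} Suppose that the values of the pairings of a Morita context $(U,V)$ span $w^*$-dense subspaces of $A$ and $B$. Then there is a lattice isomorphism $\theta:\cl L_1\to\cl L_2$ such that
\begin{equation}\label{tri}
(v\theta(P)^\bot,u)P=0,\qquad P^\bot(v\theta(P),u)=0
\end{equation}
for all $u\in U$, $v\in V$, $P\in\cl L_1$. The same relations hold for $[\cdot,\cdot]$ and $\theta^{-1}$.
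\end{lemma}
\textbf{Proof} Let $\theta(P)$ be the projection onto the closed span of the ranges of the operators $[uP,v]$. This space is $B$-invariant, so $\theta$ is an order preserving map from $\cl L_1$ to $\cl L_2$. Define $\psi:\cl L_2\to\cl L_1$ in the same way from the operators $(vQ,u)$.

Put $Q=\theta(P)$. We have
$$(vQ^\bot,u)P(v',u')=(v,Q^\bot[uP,v']u')=0,$$
and density gives the first relation in (\ref{tri}). So $(v,u)P=(vQ,u)P$ has range in $\psi(Q)H_1$, whence $P\le\psi(Q)$.

Next, $[u'P^\bot,v][uP,v']=[u'P^\bot(v,u)P,v']=0$, so $[u'P^\bot,v]Q=0$. Therefore
$$(v',u')P^\bot(vQ,u)=(v'[u'P^\bot,v]Q,u)=0 .$$
This gives the second relation, and with it $\psi(Q)\le P$. So $\psi\theta$ is the identity, and the rest follows by symmetry. $\qquad\Box$

\bigskip

Whenever a lattice isomorphism $\theta:\cl L_1\to\cl L_2$ is given, we regard $\pi_1=\mathrm{id}$ and $\pi_2=\theta$ as injective representations of $\cl L_1$, and we put
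$$X=\Op(\pi_1,\pi_2),\qquad Y=\Op(\pi_2,\pi_1).$$
For nests these are the spaces $\Op(\theta)$ and $\Op(\theta^{-1})$ of \cite{nest}.

\begin{theorem}\label{main} A. The following are equivalent:

(i) The lattices $\cl L_1,\cl L_2$ are isomorphic.

(ii) There is a weak$-*$ Morita equivalence between $A$ and $B$.

\noindent If $A_0,B_0$ are $w^*$-dense in $A,B$, these are also equivalent to:

(iii) There is a strong Morita equivalence between $A_0$ and $B_0$.

B. For every lattice isomorphism $\theta:\cl L_1\to\cl L_2$:

(i) Multiplication induces $Y\otimes^{\sigma h}_BX\cong A$ and $X\otimes^{\sigma h}_AY\cong B$.

(ii) If $A_0$ is $w^*$-dense in $A$, then $B_0$ is $w^*$-dense in $B$, and multiplication induces $Y_0\otimes^h_{B_0}X_0\cong A_0$ and $X_0\otimes^h_{A_0}Y_0\cong B_0$.
\end{theorem}
\textbf{Proof} B(i). Operator multiplication makes $(X,Y)$ a context of dual operator bimodules with completely contractive, separately $w^*$-continuous pairings. By \cite[Theorem 3.3]{bk}, such pairings induce the required isomorphisms provided that each of the two identities is a $w^*$-limit of products of a contractive finite row and a contractive finite column. Theorem \ref{density} supplies both limits, since $\pi_1\ll\pi_2\ll\pi_1$.

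B(ii). Since $XA_0Y\subset B_0$, the $w^*$-closure of the ideal $B_0$ contains $XY$. Hence it contains $I$ and equals $B$.

The second dual of an algebra of compact operators is, as a dual operator algebra, its $w^*$-closure. So $A_0^{**}=A$, and by Goldstine's theorem and convexity there is a net $e_\mu\in\Ball(A_0)$ tending to $I$ in SOT. Take $y_\lambda,x_\lambda$ from Theorem \ref{density}. The rows $e_\mu y_\lambda$ and columns $x_\lambda e_\mu$ are contractions with entries in $Y_0$ and $X_0$. Their products tend to $I$ in SOT. Being contractions, they also have adjoints tending to $I$ in SOT, so they act as an approximate identity on compact operators. The same holds on $H_2$, and Lemma \ref{crit} applies.

A. Part B gives (i)$\Rightarrow$(ii) and (i)$\Rightarrow$(iii), and Lemma \ref{context} gives (ii)$\Rightarrow$(i). Second duals of strongly Morita equivalent algebras are weakly$-*$ Morita equivalent \cite[section 3]{bk}, which gives (iii)$\Rightarrow$(ii). $\qquad\Box$

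\bigskip

The density hypothesis holds for nests by the Erdos density theorem, and more generally for completely distributive CSLs \cite[chapters 3 and 23]{dav}.

\section{A stable similarity theorem for CSL algebras}

From now on \textbf{all Hilbert spaces are separable}. For representations $\sigma,\pi$ of $\cl L$ and $T\in B(H_\sigma,H_\pi)$ put
$$d(T)=\max\{\mathrm{dist}(T,\Op(\sigma,\pi)),\ \mathrm{dist}(T^*,\Op(\pi,\sigma))\}.$$
This is a seminorm, dominated by the norm. It vanishes on \textbf{intertwiners}, that is, on operators with $T\sigma(P)=\pi(P)T$ for all $P$. It is $w^*$-lower semicontinuous, because the two subspaces are $w^*$-closed. We have $d(T^*)=d(T)$ and $d(I\oplus T)\le d(T)$, and for composable contractions
\begin{equation}\label{prod}
1+d(ST)\le(1+d(S))(1+d(T)).
\end{equation}

\begin{definition} We write $\sigma\approx\pi$ if for each $\epsilon>0$ there is a unitary $u:H_\sigma\to H_\pi$ with $d(u)<\epsilon$.
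\end{definition}

By (\ref{prod}) this is an equivalence relation.

\begin{lemma}\label{correct} Let $W:H_\sigma\to H_\pi$ be an isometry with $d(W)<\delta<1/3$. There are $x\in\Op(\sigma,\pi)$ and $y\in\Op(\pi,\sigma)$ with
$$yx=I,\qquad\|x-W\|<\delta,\qquad\|y\|\le\frac{1+\delta}{1-3\delta}.$$
If $W$ is unitary, then $x$ is invertible and maps $\sigma(P)H_\sigma$ onto $\pi(P)H_\pi$ for every $P$.
\end{lemma}
\textbf{Proof} Choose $x\in\Op(\sigma,\pi)$ and $y_0\in\Op(\pi,\sigma)$ within $\delta$ of $W$ and $W^*$. Then $\|y_0x-I\|\le3\delta$, so $y_0x$ is invertible in the Banach algebra $\Op(\sigma,\sigma)$. Put $y=(y_0x)^{-1}y_0$. If $W$ is unitary, then $x$ is invertible and $x^{-1}=y$. $\qquad\Box$

\bigskip

The following lemma turns the vector estimate of Lemma \ref{transport} into a norm estimate. The use of roots of $(I-a)/2$ to produce almost selfadjoint elements is due to Blecher and Read \cite[section 2]{br}.

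\begin{lemma}\label{root} Let $\sigma\ll\pi$, $\xi\in H_\sigma$ and $\delta>0$. There is a contraction $w:H_\sigma\to H_\pi$ such that, with $g=(I-w^*w)^{1/2}$,
$$d(w)<\delta,\qquad d(g)<\delta,\qquad\|g\xi\|<\delta .$$
\end{lemma}
\textbf{Proof} For $0<t\le1/2$ consider the disc algebra function
$$f_t(z)=1-\Big(\frac{1-z}2\Big)^t .$$
The power has modulus at most $1$ and argument in $[-\pi t/2,\pi t/2]$. Hence $\|f_t\|_\infty\le1=f_t(1)$ and $|\mathrm{Im}f_t|\le\pi t/2$. As $t\to0$, $f_t\to0$ uniformly outside each neighbourhood of $1$. Therefore
$$\gamma_t=\max\{\|\mathrm{Im}f_t\|_\infty,\|(1-z)f_t\|_\infty\}\to0 .$$

Let $x=x_n$, $y=y_n$ be as in Lemma \ref{transport}, with $n$ to be chosen. Put $a=yx$, $c=f_t(a)\in\Op(\sigma,\sigma)$ and $w=xc\in\Op(\sigma,\pi)$. A unitary dilation of $a$ shows that
$$\|c\|\le1,\qquad\|c-c^*\|\le2\gamma_t,\qquad\|(I-a)c\|\le\gamma_t .$$
Since $x$ and $y$ are contractions,
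$$(x-y^*)^*(x-y^*)\le(I-a)+(I-a)^* .$$
Thus $\|(x-y^*)c\|^2\le2\gamma_t$. As $cy\in\Op(\pi,\sigma)$, we obtain
$$d(w)\le\|xc-y^*c^*\|\le\sqrt{2\gamma_t}+2\gamma_t .$$
So $d(w)\to0$ as $t\to0$, uniformly in $n$. By (\ref{prod}) the same holds for $d((w^*w)^k)$ for each $k$. It then holds for $d(g)$, by polynomial approximation of $\sqrt{1-s}$ on $[0,1]$. Fix $t$ so that $d(w),d(g)<\delta$ for all $n$.

For each polynomial $p$ we have $p(y_nx_n)\xi\to p(1)\xi$. By von Neumann's inequality this extends to the disc algebra. Hence
$$\|w\xi\|\ge\|yw\xi\|=\|af_t(a)\xi\|\to\|\xi\|\qquad(n\to\infty),$$
and $\|g\xi\|^2=\|\xi\|^2-\|w\xi\|^2<\delta^2$ for large $n$. $\qquad\Box$

\begin{lemma}\label{isom} Suppose that $\sigma\ll\rho_n$ for every $n\in\mathbb N$. For each $\epsilon>0$ there is an isometry $W:H_\sigma\to\oplus_nH_{\rho_n}$ with $d(W)\le\epsilon$.
\end{lemma}
\textbf{Proof} Choose $\delta_n>0$ with $\prod(1+2\delta_n)\le1+\epsilon$. Let $(\zeta_n)$ list a countable dense subset of $H_\sigma$, with each vector repeated infinitely often. Put $r_0=I$. Given $r_{n-1}$, apply Lemma \ref{root} to $\rho_n$, the vector $r_{n-1}\zeta_n$ and $\delta_n$. Call the resulting operators $w_n,g_n$, and put $r_n=g_nr_{n-1}$. For each $\zeta$ the sequence $\|r_n\zeta\|$ decreases, and $\|r_n\zeta_n\|<\delta_n$. So $r_n\to0$ in SOT.

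The column
$$W_N=(w_1r_0,\dots,w_Nr_{N-1},r_N)^T$$
is the product of the $N$ isometries $I\oplus(w_n,g_n)^T$, where $I$ acts on $\oplus_{k<n}H_{\rho_k}$. The $n$th factor has $d\le2\delta_n$. So $W_N$ is an isometry, and $d(W_N)\le\epsilon$ by (\ref{prod}). Composing with a contractive intertwiner, we see that
$$(w_1r_0,\dots,w_Nr_{N-1},0,0,\dots)^T:H_\sigma\to\oplus_nH_{\rho_n}$$
also has $d\le\epsilon$. These operators converge in SOT to $W=(w_nr_{n-1})_n^T$, which is an isometry because $r_N\to0$. Lower semicontinuity gives $d(W)\le\epsilon$. $\qquad\Box$

\bigskip

The next step is the absorption argument familiar from Voiculescu's theorem; see \cite{arvn}.

\begin{lemma}\label{swindle} Suppose that $\pi$ has restrictions $\rho_1,\rho_2,\dots$ to pairwise orthogonal reducing subspaces, with $\sigma\ll\rho_n$ for all $n$. Then $\sigma\oplus\pi\approx\pi$.
\end{lemma}
\textbf{Proof} We have $\sigma^{(\infty)}\ll\rho_n$, so Lemma \ref{isom} gives isometries $W:H_\sigma^{(\infty)}\to H_\pi$ with $d(W)$ arbitrarily small. Let $j:H_\sigma\to H_\sigma^{(\infty)}$ be the inclusion of the first summand and let $s$ be the unilateral shift of $H_\sigma^{(\infty)}$. Both are intertwiners. The formula
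$$u(\xi\oplus\eta)=Wj\xi+WsW^*\eta+(I-WW^*)\eta$$
defines a unitary from $H_\sigma\oplus H_\pi$ onto $H_\pi$. By (\ref{prod}), $d(u)\to0$ as $d(W)\to0$. $\qquad\Box$

\begin{theorem}\label{stable} Let $\theta:\cl L_1\to\cl L_2$ be a lattice isomorphism and $\epsilon>0$. The isomorphism $P^{(\infty)}\mapsto\theta(P)^{(\infty)}$ is implemented by an invertible operator $S$ within $\epsilon$ of a unitary. In particular
$$S(A\bar\otimes B(\ell^2))S^{-1}=B\bar\otimes B(\ell^2).$$
\end{theorem}
\textbf{Proof} Lemma \ref{swindle} gives $\pi_1^{(\infty)}\approx\pi_1^{(\infty)}\oplus\pi_2^{(\infty)}\approx\pi_2^{(\infty)}$. Apply Lemma \ref{correct}. $\qquad\Box$

\section{Similarity and strong Morita equivalence}

If $E=Q-P$ is an interval of a CSL $\cl L$ on $H$, then $R\mapsto RE$ is a lattice isomorphism from $\{R\in\cl L:P\le R\le Q\}$ onto $\cl LE$.

\begin{definition} The interval $E=Q-P$ is \textbf{Boolean} if the lattice $\cl LE$ is complemented; equivalently, if $PR+QR^\bot\in\cl L$ for all $R\in\cl L$. A representation $\sigma$ is \textbf{diffuse} if $\sigma(\cl L)$ has no nonzero Boolean interval.
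\end{definition}

Lattice isomorphisms carry Boolean intervals to Boolean intervals. Let $E$ be Boolean. Every member of $\cl LE$ is again a Boolean interval. By Kaplansky's density theorem and Lemma \ref{hull}, $\cl LE$ is the whole projection lattice of the abelian von Neumann algebra that it generates on $EH$. The commutant of this algebra is $E\Alg(\cl L)E$.

\begin{definition} The \textbf{multiplicity} $m(E)$ of a nonzero Boolean interval $E$ is the supremum of those $k\in\{1,2,\dots,\infty\}$ for which $E\Alg(\cl L)E$ has a nonzero summand of type $\mathrm I_k$. We put $m(0)=0$.
\end{definition}

For a positive integer $k$ we have
\begin{equation}\label{nil}
m(E)\le k\iff a^k=0\text{ for every nilpotent }a\in E\Alg(\cl L)E .
\end{equation}
In a nest, the nonzero Boolean intervals are the atoms and $m$ is the rank.

\begin{lemma}\label{split} Let $z$ be the supremum of the Boolean intervals of $\cl L$. The restriction of $\cl L$ to $z^\bot H$ is diffuse.
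\end{lemma}
\textbf{Proof} Let $G$ be a Boolean interval of $\cl Lz^\bot$. Let $Q$ be the least member of $\cl L$ with $G\le Q$, and let $P$ be the largest member with $P\le Q$ and $PG=0$. Given $R\in\cl L$ with $P\le R\le Q$, choose $R'\in\cl L$ with $R'G=R^\bot G$. Replacing $R'$ by $P\vee(R'\wedge Q)$, we may assume $P\le R'\le Q$. Since $(R\wedge R')G=0$ and $(R\vee R')G=G$, we get $R\wedge R'=P$ and $R\vee R'=Q$. So $Q-P$ is Boolean and $G\le Q-P\le z$. Hence $G=0$. $\qquad\Box$

\bigskip

We shall show that diffuse representations are absorbed without ampliation. In the next two lemmas $\sigma$ is a diffuse representation of $\cl L$, $\xi\in H_\sigma$ is a unit vector, and $\phi(a)=\ip{\sigma(a)\xi,\xi}$ for $a\in\mathrm{span}(\cl L)$.

\begin{lemma}\label{compact} For each $c>0$ there is a finite sublattice $\cl F_0$ with the following property: if $P\le Q$ in $\cl L$ and $PR+QR^\bot\in\cl L$ for all $R\in\cl F_0$, then $\phi(Q-P)<c$.
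\end{lemma}
\textbf{Proof} Otherwise each finite sublattice $\cl F$ has a pair $P_{\cl F}\le Q_{\cl F}$ violating the property. Along a subnet, $\sigma(P_{\cl F})\to p$ and $\sigma(Q_{\cl F})\to q$ in the $w^*$ topology. Then $p,q$ are commuting elements of $K(\sigma(\cl L))$ with $p\le q$ and $\ip{(q-p)\xi,\xi}\ge c$. Moreover
$$p\sigma(R)+q\sigma(R)^\bot\in K(\sigma(\cl L))\qquad\forall R\in\cl L .$$
Choose $t$ such that $p_t=\chi_{(t,\infty)}(p)$ and $q_t=\chi_{(t,\infty)}(q)$ differ. The corresponding spectral projection of the displayed operator is $p_t\sigma(R)+q_t\sigma(R)^\bot$. By Lemma \ref{hull} all these projections lie in $\sigma(\cl L)$. As $p_t\le q_t$, the interval $q_t-p_t$ is Boolean and nonzero, a contradiction. $\qquad\Box$

\begin{lemma}\label{thin} Suppose that $\sigma\ll\pi$. Let $\mu$ be a state of $\pi(\cl L)''$ and let $\epsilon,\delta>0$. There are a projection $G\in\pi(\cl L)''$ with $\mu(G)<\delta$ and a vector $\eta\in GH_\pi$, not necessarily of norm one, which satisfies (\ref{close}).
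\end{lemma}
\textbf{Proof} Fix $0<s<\min\{1,\delta/3\}$ and an integer $N\ge2$ with
$$\alpha=2(Ns)^{-1/2}+(Ns)^{-1}<\epsilon/6 .$$
Take $\cl F_0$ from Lemma \ref{compact} with $c=N^{-2}$, and call the elements of $\Omega_{\cl F_0}$ cells. Let $\cl F\supset\cl F_0$ be a finite sublattice. Each $e\in\Omega_{\cl F}$ lies in a unique cell $\hat e$, and $e\mapsto\hat e$ preserves order.

We first cover most of the mass of $\phi$ by long chains. Call a chain in $\Omega_{\cl F}$ good if it has $N$ elements and these lie in distinct cells. Choose weights $t_\Gamma\ge0$ on the good chains which maximize $\sum t_\Gamma$ subject to
$$r(e):=\phi(e)-\sum_{\Gamma\ni e}t_\Gamma\ge0\qquad\forall e\in\Omega_{\cl F}.$$
Then $\sum t_\Gamma\le1/N$. By maximality, $Z=\{e:r(e)>0\}$ contains no good chain.

As in Mirsky's theorem \cite{mir}, we split $Z$ by height. For $e\in Z$ let $h(e)$ be the largest size of a chain in $Z$ which has top element $e$ and whose elements lie in distinct cells. Then $1\le h(e)<N$. If $e\preceq f$ in $Z$ and $\hat e\ne\hat f$, then $f$ can be added to any such chain ending at $e$, so $h(e)<h(f)$. Thus comparable elements of $Z_k=h^{-1}(k)$ lie in the same cell.

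Fix $k$. Let $D$ be the down-set generated by $Z_k$, and let $D'$ consist of the elements of $D$ which lie above some element of $Z_k$. Then $Z_k\subset D'$, and $D\setminus D'$ is a down-set. Let $Q,P\in\cl F$ be the sums over $D$ and $D\setminus D'$. If $e\preceq f$ in $D'$, there are $e_0,f_0\in Z_k$ with $e_0\preceq e\preceq f\preceq f_0$. Since $\hat e_0=\hat f_0$, we get $\hat e=\hat f$. Consequently, for $R\in\cl F_0$, the set
$$(D\setminus D')\cup\{e\in D':e\le R^\bot\}$$
is a down-set. That is, $PR+QR^\bot\in\cl F$. By the choice of $\cl F_0$ we have $\sum_{e\in Z_k}\phi(e)\le\phi(Q-P)<N^{-2}$. Summing over $k$ gives $\sum_er(e)\le1/N$.

Now let $T$ be the random projection obtained by selecting each cell independently with probability $s$ and adding the selected cells. Put $\chi_e=s^{-1}-1$ if $e\le T$, and $\chi_e=-1$ otherwise. For $P\in\cl F$,
$$s^{-1}\phi(TP)-\phi(P)=\sum_\Gamma t_\Gamma\sum_{e\in\Gamma,\,e\le P}\chi_e+\sum_{e\le P}r(e)\chi_e .$$
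The last sum has modulus at most $(Ns)^{-1}$. Along a good chain $\Gamma$ the variables $\chi_e$ are independent, with mean $0$ and variance at most $1/s$, and $\{e\in\Gamma:e\le P\}$ is an initial segment. By Doob's $L^2$ inequality, the largest modulus of a sum over an initial segment has expectation at most $2(N/s)^{1/2}$. Hence
$$\mathbb E\,\max_{P\in\cl F}|s^{-1}\phi(TP)-\phi(P)|\le\alpha .$$
The probability space is finite and does not depend on $\cl F$. So the same bound holds for the supremum over all $P\in\cl L$. Also $\mathbb E\,\mu(\pi(T))=s$. By Markov's inequality there is a value of $T$ with
$$\mu(\pi(T))\le3s<\delta,\qquad\sup_{P\in\cl L}|s^{-1}\phi(TP)-\phi(P)|\le3\alpha<\epsilon/2 .$$

Write this $T$ as $\sum c_iR_i$ with $R_i\in\cl F_0$, so that $TP=\sum c_i(R_i\wedge P)$. Lemma \ref{state}, with a small enough tolerance, gives a unit vector $\eta_0\in H_\pi$ with
$$|\ip{\pi(TP)\eta_0,\eta_0}-\phi(TP)|<s\epsilon/2\qquad\forall P\in\cl L .$$
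Put $G=\pi(T)$ and $\eta=s^{-1/2}G\eta_0$. $\qquad\Box$

\begin{theorem}\label{absorb} If $\sigma$ is diffuse and $\sigma\ll\pi$, then $\sigma\oplus\pi\approx\pi$.
\end{theorem}
\textbf{Proof} We may assume $H_\sigma\ne0$. Fix a separating unit vector $\xi$ for $\sigma(\cl L)''$ and a faithful normal state $\mu$ of $\pi(\cl L)''$. We choose $G_j,\eta_j$ and $\kappa_j>0$ recursively. Obtain $G_j,\eta_j$ from Lemma \ref{thin} with $\epsilon=1/j$ and $\delta=2^{-j}\min\{1,\kappa_1,\dots,\kappa_{j-1}\}$. Then, by absolute continuity, choose $\kappa_j$ so that $\|G\eta_j\|^2<1/j$ for all projections $G\in\pi(\cl L)''$ with $\mu(G)<\kappa_j$.

The projections $G_j'=G_j(\vee_{k>j}G_k)^\bot$ are pairwise orthogonal, and $\mu(\vee_{k>j}G_k)<\kappa_j$. So the vectors $\eta_j'=G_j'\eta_j$ satisfy
$$\big|\,\|\pi(P)\eta_j'\|^2-\|\sigma(P)\xi\|^2\big|<2/j\qquad\forall P\in\cl L .$$
Partition $\mathbb N$ into infinite sets $J_1,J_2,\dots$, and let $\rho_n$ be the restriction of $\pi$ to the range of $\sum_{j\in J_n}G_j'$. If $\rho_n(P)\le\rho_n(Q)$, then $\pi(P)\eta_j'=\pi(PQ)\eta_j'$ for all $j\in J_n$. Thus $\|\sigma(P-PQ)\xi\|^2<4/j$ for infinitely many $j$. Since $\xi$ is separating, $\sigma(P)\le\sigma(Q)$. So $\sigma\ll\rho_n$ for every $n$, and Lemma \ref{swindle} applies. $\qquad\Box$

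\bigskip

Given a lattice isomorphism $\theta:\cl L_1\to\cl L_2$, let $z_i$ be the supremum of the Boolean intervals of $\cl L_i$. Write $\pi_i=\beta_i\oplus\sigma_i$ according to $H_i=z_iH_i\oplus z_i^\bot H_i$. By Lemma \ref{split}, $\sigma_1$ and $\sigma_2$ are diffuse.

\begin{lemma}\label{mult} If $n\in\mathbb N$ and $m(E)\le n\,m(\theta(E))$ for all Boolean intervals $E$ of $\cl L_1$, there is an isometric intertwiner from $\beta_1$ into $\beta_2^{(n)}$. If $m(E)=m(\theta(E))$ for all such $E$, then $\beta_1$ and $\beta_2$ are unitarily equivalent.
\end{lemma}
\textbf{Proof} By separability there are Boolean intervals $E_1,E_2,\dots$ with $\vee E_j=z_1$ and $\vee\theta(E_j)=z_2$. Replacing $E_j$ by $E_j\prod_{i<j}E_i^\bot\in\cl L_1E_j$, we may assume that they are pairwise orthogonal.

The map $\theta$ induces a $*$-isomorphism, necessarily normal, between the von Neumann algebras with projection lattices $\cl L_1E_j$ and $\cl L_2\theta(E_j)$. After splitting each $E_j$ into countably many pieces, we may assume that these algebras have uniform multiplicities $k_j=m(E_j)$ and $l_j=m(\theta(E_j))$. Isomorphisms of maximal abelian selfadjoint algebras are spatial. So, up to unitary equivalence, our isomorphism is $a^{(k_j)}\mapsto a^{(l_j)}$, with $a$ in a maximal abelian algebra \cite[sections 9.3, 9.4]{kr}. If $k_j\le nl_j$, this gives an isometric intertwiner from $E_jH_1$ into $(\theta(E_j)H_2)^{(n)}$. If $k_j=l_j$, it gives a unitary intertwiner onto $\theta(E_j)H_2$. Take the direct sum over $j$. $\qquad\Box$

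\begin{theorem}\label{sim} For a lattice isomorphism $\theta:\cl L_1\to\cl L_2$ of separably acting CSLs the following are equivalent:

(i) Some invertible operator implements $\theta$.

(ii) $m(\theta(E))=m(E)$ for every Boolean interval $E$ of $\cl L_1$.

(iii) For each $\epsilon>0$, $\theta$ is implemented by an invertible operator within $\epsilon$ of a unitary.
\end{theorem}
\textbf{Proof} (i)$\Rightarrow$(ii). If $S$ implements $\theta$, then $S\in X$ and $S^{-1}\in Y$. Let $E=Q-P$ be Boolean and put $F=\theta(E)$. Since $\theta(Q)^\bot SE=0$ and $ES^{-1}\theta(P)=0$, we have $(ES^{-1}F)(FSE)=E$. In the same way $(FSE)(ES^{-1}F)=F$. So $FSE$ conjugates $EAE$ onto $FBF$, and (\ref{nil}) gives $m(E)=m(F)$.

(ii)$\Rightarrow$(iii). By Theorem \ref{absorb} and Lemma \ref{mult},
$$\pi_1\approx\beta_1\oplus\sigma_1\oplus\sigma_2\approx\beta_2\oplus\sigma_2\oplus\sigma_1\approx\pi_2 .$$
Apply Lemma \ref{correct}. The implication (iii)$\Rightarrow$(i) is trivial. $\qquad\Box$

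\begin{theorem}\label{strong} For separably acting CSL algebras $A,B$ the following are equivalent:

(i) $A$ and $B$ are strongly Morita equivalent.

(ii) $A$ and $B$ are Morita equivalent as rings.

(iii) There are a lattice isomorphism $\theta:\cl L_1\to\cl L_2$ and $n\in\mathbb N$ such that, for every Boolean interval $E$ of $\cl L_1$,
$$m(E)\le n\,m(\theta(E)),\qquad m(\theta(E))\le n\,m(E).$$
For every $\theta$ as in (iii), multiplication induces $Y\otimes^h_BX\cong A$ and $X\otimes^h_AY\cong B$.
\end{theorem}
\textbf{Proof} (i)$\Rightarrow$(ii). The values of each pairing span a dense ideal of a unital Banach algebra, and so span the algebra.

(ii)$\Rightarrow$(iii). Take a context in which each identity is a sum of $n$ values of the corresponding pairing, say $I_{H_1}=\sum_{k=1}^n(v_k,u_k)$. Let $\theta$ be given by Lemma \ref{context}. For a Boolean interval $E$ put
$$F=\theta(E),\qquad v_k'=Ev_kF,\qquad u_k'=Fu_kE .$$
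By (\ref{tri}), $E(v,u)E=E(vF,u)E$ for all $u,v$. Hence $\sum_k(v_k',u_k')=E$. Define
$$\Psi:EAE\to M_n(FBF),\qquad\Psi(a)=([u_k'a,v_l'])_{k,l}.$$
This additive map is multiplicative, because
$$\sum_l[u_k'a,v_l'][u_l'b,v_j']=\sum_l[u_k'a(v_l',u_l')b,v_j']=[u_k'ab,v_j'] .$$
It is injective, because $\sum_{k,l}(v_k',\Psi(a)_{kl}u_l')=a$. If $m(F)$ is finite, the nilpotents of $M_n(FBF)$ have order at most $n\,m(F)$. So $m(E)\le n\,m(F)$ by (\ref{nil}). The other inequality follows by symmetry.

(iii)$\Rightarrow$(i). By Lemma \ref{mult} there is an isometric intertwiner from $\pi_1=\beta_1\oplus\sigma_1$ into $\pi_2^{(n)}\oplus\sigma_1$. By Theorem \ref{absorb}, $\pi_2^{(n)}\oplus\sigma_1\approx\pi_2^{(n)}$. So there are isometries $W:H_1\to H_2^{(n)}$ with $d(W)$ arbitrarily small. Lemma \ref{correct} gives columns $x_j$ over $X$ and rows $y_j$ over $Y$, of length $n$, with $y_jx_j=I$ and $\|y_j\|\|x_j\|\to1$. Lemma \ref{crit} yields $Y\otimes_B^hX\cong A$. The second isomorphism follows by symmetry. $\qquad\Box$

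\begin{corollary} If two separably acting CSL algebras $A,B$ are isomorphic as rings, then $SAS^{-1}=B$ for invertible operators $S$ arbitrarily close to unitaries.
\end{corollary}
\textbf{Proof} A ring isomorphism gives a context with $n=1$. The proof of (ii)$\Rightarrow$(iii) above then gives a lattice isomorphism which preserves $m$. Apply Theorem \ref{sim}. $\qquad\Box$

\begin{corollary}\label{nests} Two separably acting nest algebras are strongly Morita equivalent if and only if there are a nest isomorphism $\theta$ and $n\in\mathbb N$ with
$$n^{-1}\,\mathrm{rank}\,E\le\mathrm{rank}\,\theta(E)\le n\,\mathrm{rank}\,E$$
for every atom $E$.
\end{corollary}

\section{Examples and a counterexample}

\begin{example} Let $\cl L$ be the projection lattice of $L^\infty[0,1]$ acting on $L^2[0,1]$. The lattices $\cl L$, $\cl L^{(2)}$, $\cl L^{(\infty)}$ are isomorphic, so their algebras are weakly$-*$ Morita equivalent. Only the first two algebras are strongly Morita equivalent, and no two are similar. These lattices have no atoms, so Boolean intervals cannot be replaced by atoms in section 4.
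\end{example}

\begin{example} Take two nests of order type $\omega+1$ whose atoms have ranks $1,1,1,\dots$ and $1,2,3,\dots$. The algebras $A_0,B_0$ are strongly Morita equivalent. By Corollary \ref{nests}, the algebras $A,B$ are not.
\end{example}

\begin{example} For a measurable $f:[0,1]\to[0,1]$, let $P_f$ be the projection of $L^2([0,1]^2)$ onto the functions supported in $\{(s,t):t\le f(s)\}$. These projections form a CSL $\cl L$, and $\cl L''$ is maximal abelian. Let $\cl Z$ be the algebra of multiplications by bounded functions of $s$. Its projections belong to $\cl L$, so $\Alg(\cl L)$ commutes with $\cl Z$. As $\cl Z$ has no minimal projections, its commutant contains no nonzero compact operator. In particular $\Alg(\cl L)_0=0$.

If $f\le g$ and $P_f\ne P_g$, then $P_{(f+g)/2}$ has no complement between $P_f$ and $P_g$. So $\cl L$ has no nonzero Boolean interval. By Theorems \ref{sim} and \ref{strong}, the algebra of every separably acting CSL isomorphic to $\cl L$ is similar to $\Alg(\cl L)$ and strongly Morita equivalent to it.

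In particular $P\mapsto P\oplus P$ is implemented by invertible operators arbitrarily close to unitaries. However, no operator $S$ which implements it is a compact perturbation of a unitary. Indeed, $Sz=(z\oplus z)S$ for all $z\in\cl Z$, so $S^*S-I$ commutes with $\cl Z$. If it were compact, it would be zero. Then $S$ would be a unitary carrying the maximal abelian algebra $\cl L''$ onto an algebra of multiplicity two, which is impossible.
\end{example}

\begin{thebibliography}{99}

\bibitem{and} N. T. Andersen, {\em Compact perturbations of reflexive algebras}, J. Funct. Anal. 38 (1980), 366--400.

\bibitem{arv} W. B. Arveson, {\em Operator algebras and invariant subspaces}, Ann. of Math. 100 (1974), 433--532.

\bibitem{arvn} W. B. Arveson, {\em Notes on extensions of $C^*$-algebras}, Duke Math. J. 44 (1977), 329--355.

\bibitem{arvp} W. B. Arveson, {\em Perturbation theory for groups and lattices}, J. Funct. Anal. 53 (1983), 22--73.

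\bibitem{bk} D. P. Blecher and U. Kashyap, {\em Morita equivalence of dual operator algebras}, J. Pure Appl. Algebra 212 (2008), 2401--2412.

\bibitem{bm} D. P. Blecher and C. Le Merdy, {\em Operator algebras and their modules}, Oxford University Press, 2004.

\bibitem{bmp} D. P. Blecher, P. S. Muhly and V. I. Paulsen, {\em Categories of operator modules (Morita equivalence and projective modules)}, Mem. Amer. Math. Soc. 143 (2000), no. 681.

\bibitem{br} D. P. Blecher and C. J. Read, {\em Operator algebras with contractive approximate identities}, J. Funct. Anal. 261 (2011), 188--217.

\bibitem{dav2} K. R. Davidson, {\em Commutative subspace lattices}, Indiana Univ. Math. J. 27 (1978), 479--490.

\bibitem{davsim} K. R. Davidson, {\em Similarity and compact perturbations of nest algebras}, J. Reine Angew. Math. 348 (1984), 72--87.

\bibitem{dav} K. R. Davidson, {\em Nest algebras}, Longman Scientific \& Technical, Harlow, 1988.

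\bibitem{dp} K. R. Davidson and D. R. Pitts, {\em Approximate unitary equivalence of completely distributive commutative subspace lattices}, Integral Equations Operator Theory 22 (1995).

\bibitem{ele1} G. K. Eleftherakis, {\em A Morita type equivalence for dual operator algebras}, J. Pure Appl. Algebra 212 (2008), 1060--1071.

\bibitem{tro} G. K. Eleftherakis, {\em TRO equivalent algebras}, arXiv:math/0607488.

\bibitem{nest} G. K. Eleftherakis, {\em Morita equivalence of nest algebras}, arXiv:1002.2335.

\bibitem{appl} G. K. Eleftherakis, {\em Applications of operator space theory to nest algebra bimodules}, arXiv:1201.0293.

\bibitem{ep} G. K. Eleftherakis and V. I. Paulsen, {\em Stably isomorphic dual operator algebras}, Math. Ann. 341 (2008), 99--112.

\bibitem{hop} A. Hopenwasser, {\em The equation $Tx=y$ in a reflexive operator algebra}, Indiana Univ. Math. J. 29 (1980), 121--126.

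\bibitem{kr} R. V. Kadison and J. R. Ringrose, {\em Fundamentals of the theory of operator algebras}, Vol. II, Academic Press, 1986.

\bibitem{mir} L. Mirsky, {\em A dual of Dilworth's decomposition theorem}, Amer. Math. Monthly 78 (1971), 876--877.

\bibitem{pitts} D. R. Pitts, {\em Perturbations of certain reflexive algebras}, Pacific J. Math. 165 (1994), 161--180.

\bibitem{rief} M. A. Rieffel, {\em Morita equivalence for $C^*$-algebras and $W^*$-algebras}, J. Pure Appl. Algebra 5 (1974), 51--96.

\bibitem{str} V. Strassen, {\em The existence of probability measures with given marginals}, Ann. Math. Statist. 36 (1965), 423--439.

\end{thebibliography}
\end{document}
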